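\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[textwidth=16cm,hmarginratio=1:1]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\sC}{\mathscr C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\hs}{\widehat{\mathbf s}}
\newcommand{\ov}{\overline v}
\newcommand{\ow}{\overline w}
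\newcommand{\Juf}{J_{\mathrm{uf}}}
\newcommand{\Jfr}{J_{\mathrm{fr}}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\add}{add}

\begin{document}

\title[Categorification of open Richardson varieties]{A Short Proof of the Monoidal Categorification of Open Richardson Varieties in Symmetric Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bi showed that the variables of the Bao--Ye--M\'enard seed of an open
Richardson variety are multiplicity-one factors of determinantial modules
in $\sC_{w,v}$, and that these modules are cluster monomials. In finite
$ADE$ type, Bi also identified this seed with Leclerc's and proved that the
localization of $\sC_{w,v}$ categorifies its quantum cluster algebra. We
give a short proof of these results. It rests on one observation: by
Laurent positivity, a two-term identity that divides by a mutable variable
is a monomial multiple of the exchange relation. The proof yields the
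localized categorification in every symmetric Kac--Moody type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a complex Kac--Moody group $G$ with symmetric Cartan matrix,
opposite Borel subgroups $B^\pm$ and Weyl group $W$. Each pair $v\le w$
in $W$ determines an \emph{open Richardson variety}
\[
\mathring{\mathcal B}_{v,w}=(B^+wB^+\cap B^-vB^+)/B^+ .
\]

In finite $ADE$ type, Leclerc \cite{Lec} attached to this variety a seed
whose variables are the irreducible factors of certain minors. M\'enard
\cite{Men} produced a seed by mutating the standard seed of $w$ and then
deleting and freezing vertices. Bao--Ye \cite{BY} extended this procedure
to Kac--Moody groups and showed that the resulting upper cluster algebra is
$\CC[\mathring{\mathcal B}_{v,w}]$. In finite type this ring is a cluster
algebra, by \cite{CGGLSS,GLSB}.

For $v=e$, the quantum cluster algebra is categorified by a category
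$\sC_w$ of quiver Hecke modules, by a theorem of Kang--Kashiwara--Kim--Oh
\cite{KKKO}. For general $v$, Kashiwara--Kim--Oh--Park
\cite{KKOP18,KKOP23} defined a subcategory $\sC_{w,v}$ and a localization
$\widetilde\sC_{w,v}$. Bi \cite[Theorems~1.1 and~1.2]{Bi} related these
categories to the two seeds. Our purpose is to give a simpler proof of
Bi's theorems.

Let $\ow=(i_1,\dots,i_r)$ be a reduced word for $w$, and let
$p_1<\dots<p_m$ be the positions of the leftmost subexpression $\ov$ for
$v$. Write $w_k$ for the product of the first $k$ letters, and $\ov_k$ for
the product of the selected letters among them. The Bao--Ye--M\'enard seed
is denoted by $\bs(\ov,\ow)$ and its vertex set by $J$. There is a unique
bijection
\[
\Phi\colon J\longrightarrow\{1,\dots,r\}\setminus\{p_1,\dots,p_m\}
\]
that preserves colors and the order within each color.

\begin{theorem}[Theorems~\ref{thm:factor}, \ref{thm:embed} and~\ref{thm:leclerc}]\label{thm:A}
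The variables of $\bs(\ov,\ow)$ are represented by simple modules in
$\sC_{w,v}$. For $a\in J$ and $k=\Phi(a)$, the determinantial module
\[
M(w_k\varpi_{i_k},\ov_k\varpi_{i_k})
\]
is a cluster monomial of this seed, up to a grading shift, and the module
at the vertex $a$ occurs in it exactly once. In finite $ADE$ type,
$\bs(\ov,\ow)$ is Leclerc's seed up to relabeling, when the same convention
for orienting quivers is used for both.
\end{theorem}

Below, frozen variables are inverted in $\cA_q$ and are not inverted in
$\overline\cA_q$.

\begin{theorem}[Theorems~\ref{thm:embed} and~\ref{thm:cat}]\label{thm:B}
In every symmetric Kac--Moody type,
\[
\overline\cA_q(\bs(\ov,\ow))\subset K(\sC_{w,v}),
\qquad
\cA_q(\bs(\ov,\ow))=K(\widetilde\sC_{w,v}),
\]
and each quantum cluster monomial is, up to a power of $q^{1/2}$, the class
of a real simple object. Hence $\widetilde\sC_{w,v}$ is a monoidal
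categorification of $\cA_q(\bs(\ov,\ow))$.
\end{theorem}

The equality in Theorem~\ref{thm:B} is proved in \cite{Bi} for finite $ADE$
type, and we have not found it in the literature for the other types.
All remaining assertions are Bi's.

The proof in \cite{Bi} follows a determinantial identity along the mutation
sequence. To recognize each mutation, it constructs intermediate commuting
families, computes degrees of $R$-matrices and applies
\cite[Theorem~4.10]{KK}. A simultaneous induction shows that the deleted
modules lie outside $\sC_{w,v}$. The finite-type statements then draw on
the main results of \cite{Men}, \cite{BY} and \cite{CGGLSS}.
Kashiwara--Kim--Oh--Park \cite{KKOP26} later constructed the same modules
by reflection functors and new crystal operators, relying on \cite{Bi} for
the identification with $\bs(\ov,\ow)$. They placed $K(\sC_{w,v})$ between
the cluster algebra and the upper cluster algebra, and conjectured equality
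without localization. We do not address that conjecture. The multiplicities
in the factorizations are computed in \cite{Bi2,Bi3}, which build on
\cite{Bi}.

We keep Bi's idea of following the determinantial identity, but we set
$q=1$ and recognize each mutation by counting terms. A Laurent polynomial
with nonnegative integer coefficients and value $1$ at $(1,\dots,1)$ is a
monomial. This gives Lemma~\ref{lem:key}, and the factorizations follow by
taking greatest common divisors of monomials. A second application of the
same lemma shows that the constant term of a cluster variable of $\sC_w$,
taken with respect to the deleted variables, lies in
$\cA_q(\bs(\ov,\ow))$. That proves the localized equality. From the
theory of quiver Hecke algebras we need the case $v=e$ and the basic
properties of $\sC_{w,v}$, stated in Theorems~\ref{thm:KKKO}
and~\ref{thm:KKOP}. No theorem of \cite{Bi,KKOP26,Men,BY,CGGLSS} is used.

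Three further arguments are adapted from \cite{Bi} and reproved here: the
stability of $\sC_{w,v}$ under mutation, the use of positivity to pass from
$q=1$ to general $q$, and the identification of rigid modules through the
dual semicanonical basis. The triangular form of the factorizations
appears in \cite{KKOP26}. Proposition~\ref{prop:initial} is a variant of
Qin's result that freezing operators preserve localized cluster monomials
\cite{Qin}; see also the $g$-pairs of Cao--Li \cite{CL}. We prove it
directly.

\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:cluster} defines the seeds and proves the lemma on
two-term identities. Section~\ref{sec:KM} treats minors on Kac--Moody
groups. Section~\ref{sec:det} collects the facts on quiver Hecke modules.
The two theorems are proved in Section~\ref{sec:main}.

\section{Cluster algebras}\label{sec:cluster}

\subsection{Seeds and two-term identities}

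A seed $\bt$ consists of algebraically independent variables $x_a$, indexed
by a finite set of vertices, and an integer matrix $(b_{ak})$ with
skew-symmetric principal part, where $k$ runs over the mutable vertices.
Put $[b]_+=\max(b,0)$. The mutation $\mu_k$ replaces $x_k$ by $x_k'$, where
\[
x_kx_k'=E_k^++E_k^-,\qquad E_k^\pm=\prod_a x_a^{[\pm b_{ak}]_+}.
\]
It changes the signs of row and column $k$, and adds
$[b_{ak}]_+[b_{kc}]_+-[-b_{ak}]_+[-b_{kc}]_+$ to every other entry $b_{ac}$.

A \emph{Laurent monomial} always has coefficient $1$, and a \emph{monomial}
is a Laurent monomial with nonnegative exponents. We call a rational
function \emph{positive in $\bt$} if it is a Laurent polynomial in the
variables of $\bt$ with nonnegative integer coefficients.

\begin{lemma}\label{lem:key}
Let $k$ be a mutable vertex of $\bt$, and let $f$ be positive in $\mu_k\bt$.
\begin{enumerate}
\item If $f$ is a Laurent monomial in $\bt$, then its exponent of $x_k$ is
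nonnegative.
\item Suppose that $x_kf=m_1+m_2$, where $m_1,m_2$ are Laurent monomials in
the $x_a$ with $a\ne k$. Then $f=x_k'g$ for a Laurent monomial $g$ in the
same variables, and $\{m_1,m_2\}=\{gE_k^+,gE_k^-\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set all variables of $\mu_k\bt$ equal to $1$. Then $x_k=2$, and the value
of $f$ is the sum of its coefficients. In (1) this integer is $2^c$, where
$c$ is the exponent of $x_k$, so $c\ge0$. In (2) it is $1$, so $f$ is a
Laurent monomial in $\mu_k\bt$. The quotient
$g=f/x_k'=(m_1+m_2)/(E_k^++E_k^-)$ has the stated properties.
\end{proof}

Let $\KK=\ZZ[q^{\pm1/2}]$. A quantum seed \cite{BZ} has variables $X_a$
with $X_aX_c=q^{\lambda_{ac}}X_cX_a$. We regard $(\lambda_{ac})$ as a
skew-symmetric form $\Lambda_\bt$ on the group of Laurent monomials of the
underlying classical seed. Compatibility with the exchange matrix reads
\begin{equation}\label{eq:compat}
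\Lambda_\bt(x_a,E_k^+/E_k^-)=2\delta_{ak}.
\end{equation}
The quantum exchange relation is the classical one with powers of $q^{1/2}$
inserted. The $\KK$-algebra $\overline\cA_q(\bt)$ is generated by all
quantum cluster variables. Adjoining the inverses of the frozen variables
gives $\cA_q(\bt)$. Both algebras lie in the quantum torus of every seed
in the mutation class.

\subsection{The seed of a leftmost subexpression}

Fix a symmetric generalized Cartan matrix $(c_{ij})_{i,j\in I}$, elements
$v\le w$ of its Weyl group, and a reduced word $\ow=(i_1,\dots,i_r)$ for
$w$. Put $[r]=\{1,\dots,r\}$ and $w_k=s_{i_1}\cdots s_{i_k}$. The
\emph{color} of a position $k$ is $i_k$. The positions of color $j$ are
also written $(j,1)<\dots<(j,n_j)$. Let $k^+$ be the next position with the
color of $k$, or $\infty$ if there is none.

The seed $\bs(\ow)$ has vertex set $[r]$, with $k$ frozen when
$k^+=\infty$. Its matrix is the restriction of the skew-symmetric matrix
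whose nonzero entries $b_{ak}$ with $a>k$ are given by
\[
b_{k^+k}=1,\qquad b_{ak}=c_{i_ai_k}\quad\text{if }k<a<k^+<a^+ .
\]
It is quantized as in \cite{GLS13,KKKO}. The seeds in its mutation class
will be called \emph{ambient}.

Read $\ow$ from left to right, starting with $\ov_0=e$. If $s_{i_k}$ is a
left descent of $\ov_{k-1}^{\,-1}v$, \emph{select} $k$ and put
$\ov_k=\ov_{k-1}s_{i_k}$. Otherwise put $\ov_k=\ov_{k-1}$. By the lifting
property of the Bruhat order, the selected positions $p_1<\dots<p_m$ give a
reduced word $\ov$ for $v$. This is the \emph{leftmost subexpression}. It
is the lexicographically first one, since a skipped letter cannot continue
a reduced word for $v$. Put
\[
j_l=i_{p_l},\qquad v^l=s_{j_1}\cdots s_{j_l},\qquad p_0=0 .
\]

\begin{definition}[\cite{Men,BY}]
For $1\le l\le m$ put $i=j_l$. Among the positions of color $i$ in
$[1,p_l]$, let $a_l$ be the number of selected ones and $b_l$ the number of
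unselected ones. Set
\[
\widetilde\mu_l=\mu_{(i,n_i-a_l)}\circ\dots\circ\mu_{(i,b_l+1)},
\]
which is the identity if $a_l+b_l=n_i$. The $l$th \emph{deleted} vertex is
$(i,n_i-a_l+1)$. Let $\hs=\widetilde\mu_m\cdots\widetilde\mu_1\bs(\ow)$.
The seed $\bs(\ov,\ow)$ is obtained from $\hs$ by removing the $m$ deleted
vertices and freezing their neighbors. Its vertices are called
\emph{retained}. They form the set $J=\Juf\sqcup\Jfr$, where $\Juf$ is the
mutable part.
\end{definition}

A \emph{Richardson seed} is an ambient seed obtained from $\hs$ by
mutations in $\Juf$. In $\hs$ we have $b_{ak}=0$ whenever $a$ is deleted
and $k\in\Juf$, and the mutation rule preserves this property in all
Richardson seeds. So the seeds in the mutation class of $\bs(\ov,\ow)$,
classical or quantum, are the retained parts of the Richardson seeds.

It is convenient to name variables by positions. For $0\le l\le m$ and
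$k\notin\{p_1,\dots,p_l\}$, suppose that $k$ is the $c$th position of color
$j$ outside $\{p_1,\dots,p_l\}$. Let $x_k^l$ be the variable at the vertex
$(j,c)$ of $\widetilde\mu_l\cdots\widetilde\mu_1\bs(\ow)$. Let
$p_l=k_0<k_1<\dots<k_t$ be the positions of color $j_l$ from $p_l$ onward.
Then $x^{l-1}_{k_s}$ sits at the vertex $(j_l,b_l+1+s)$, and
$\widetilde\mu_l$ consists of the successive mutations
\begin{equation}\label{eq:sweep}
x^{l-1}_{k_0}\rightsquigarrow x^l_{k_1},\qquad
x^{l-1}_{k_1}\rightsquigarrow x^l_{k_2},\qquad\dots,\qquad
x^{l-1}_{k_{t-1}}\rightsquigarrow x^l_{k_t}.
\end{equation}
The variable $z_l:=x^{l-1}_{k_t}$ sits at the $l$th deleted vertex and is
never mutated afterwards. For all other positions, $x_k^l=x_k^{l-1}$.

For $l=m$, the correspondence $(j,c)\mapsto k$ is the bijection $\Phi$. We
use it to identify $J$ with the set of unselected positions, and we write
$x_k=x_k^m$. Thus the variables of $\hs$ are the $x_k$ with $k\in J$,
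together with $z_1,\dots,z_m$. For unselected $k<p_l$ we have
$x_k^{l-1}=x_k$.

\section{Kac--Moody groups and minors}\label{sec:KM}

Let $G$ be the simply connected minimal Kac--Moody group of $(c_{ij})$; see
\cite{Kum}. We write $\alpha_i$ for the simple roots, $\varpi_i$ for the
fundamental weights, $\Delta^\pm$ for the positive and negative roots, and
$Q^+$ for the monoid generated by the $\alpha_i$. Let $N\subset B^+$ and
$N^-\subset B^-$ be generated by the positive and negative real root
subgroups. For $u\in W$ with lift $\dot u$, the group
$N(u)=N\cap\dot uN^-\dot u^{-1}$ is unipotent of dimension $\ell(u)$, with
roots $\Delta^+\cap u\Delta^-$.

Let $\mathfrak n$ be the Lie algebra generated by the Chevalley generators
$e_i$. We denote by $\CC[N]$ the $Q^+$-graded dual of $U(\mathfrak n)$,
viewed as an algebra of functions on $N$. The $Q^+$-degree is called the
\emph{weight}. For a dominant weight $\lambda$, the integrable module
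$V(\lambda)$ has a contravariant form and normalized extremal vectors
$\eta_{u\lambda}$. The \emph{minors} are the functions
\[
D(u\lambda,u'\lambda)(n)=(\eta_{u'\lambda},\,n\,\eta_{u\lambda})
\qquad(n\in N).
\]
In particular $D(u\lambda,u\lambda)=1$. If $us_i>u$ and $u's_i>u'$, then
\begin{equation}\label{eq:FZ}
\begin{split}
D(us_i\varpi_i,u's_i\varpi_i)\,D(u\varpi_i,u'\varpi_i)
={}&D(us_i\varpi_i,u'\varpi_i)\,D(u\varpi_i,u's_i\varpi_i)\\
&+\prod_{j\ne i}D(u\varpi_j,u'\varpi_j)^{-c_{ij}}.
\end{split}
\end{equation}
This is the identity of Fomin--Zelevinsky \cite[Theorem~1.17]{FZ99}. For
Kac--Moody type, put $q=1$ in
\cite[Proposition~9.2.1 and Corollary~9.1.3]{KKKO}.

For $k\in[r]$ and $0\le l\le m$, let $c$ be the number of
$p_1,\dots,p_l$ that are at most $k$, and put
\[
C_k^l=D(w_k\varpi_{i_k},v^c\varpi_{i_k}),\qquad
C_k=C_k^m=D(w_k\varpi_{i_k},\ov_k\varpi_{i_k}).
\]
Since $s_i\varpi_j=\varpi_j$ for $i\ne j$, we have
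\begin{equation}\label{eq:last}
D(w_k\varpi_j,v^l\varpi_j)=C_h^l\qquad(k\ge p_l,\ j\in I),
\end{equation}
where $h$ is the last position of color $j$ in $[1,k]$. If there is no such
position, the minor is $1$.

The roots of $N(v)$ are $\gamma_l=v^{l-1}\alpha_{j_l}$ for $1\le l\le m$.
Left translation by the root subgroup of $\gamma_l$ gives a derivation
$\partial_l$. It acts on a matrix coefficient $(\eta,n\eta')$ by applying a
root vector of weight $-\gamma_l$ to $\eta$. After scaling that vector,
\begin{equation}\label{eq:der}
\partial_lD(u\varpi_{j_l},v^{l-1}\varpi_{j_l})=D(u\varpi_{j_l},v^l\varpi_{j_l}),
\qquad
\partial_lD(u\lambda,v^{l'}\lambda)=0\quad(l'\ge l).
\end{equation}
The second formula holds because $(v^{l'})^{-1}\gamma_l$ is negative.

We shall need the behavior along $N(v)$-orbits of the minors
\[
d_j=D(w\varpi_j,v\varpi_j)\quad(j\in I),\qquad
\zeta_l=D(w\varpi_{j_l},v^{l-1}\varpi_{j_l})\quad(1\le l\le m).
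\]
Grade the polynomial ring $\CC[N(v)]$ by the height of the weight, so that
only constants have degree $0$. Let $\theta_l$ be the restriction of
$D(v\varpi_{j_l},v^{l-1}\varpi_{j_l})$ to $N(v)$. It is homogeneous.

\begin{lemma}\label{lem:orbit}
The polynomials $\theta_1,\dots,\theta_m$ are algebraically independent.
Let $n\in N$ satisfy $d_j(n)\ne0$ for all $j$. Then there is
$n_0\in N(v)n$ such that, for every $l$, the lowest homogeneous component
of the polynomial $g\mapsto\zeta_l(gn_0)$ on $N(v)$ is a nonzero multiple
of $\theta_l$. In particular, $\zeta_1,\dots,\zeta_m$ are algebraically
independent on $N(v)n$.
\end{lemma}

\begin{proof}
By \eqref{eq:der}, $\partial_l\theta_{l'}=0$ for $l'>l$, and
$\partial_l\theta_l$ is either $1$ or some $\theta_{l'}$ with $l'>l$.
Descending induction on $l$ shows that $\partial_l\theta_l\ne0$. The matrix
$(\partial_l\theta_{l'})$ is therefore nonsingular, which proves the first
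assertion.

For the second, we move $n\dot wB^+$ into $\mathring{\mathcal B}_{v,w}$, as
in the product decomposition of Kazhdan--Lusztig \cite{KL}. The hypothesis
and the Birkhoff decomposition give $\dot v^{-1}n\dot w\in N^-B^+$. Since
$\dot vN^-\dot v^{-1}=N(v)\,(N^-\cap\dot vN^-\dot v^{-1})$, some
$n_0\in N(v)n$ satisfies $n_0\dot w\in N^-\dot vB^+$. Put $j=j_l$. Then
$n_0\eta_{w\varpi_j}$ is a nonzero multiple of $\eta_{v\varpi_j}$ plus
vectors of lower weight. Its component of weight $\xi$ contributes to
$\zeta_l(gn_0)$ a homogeneous polynomial whose degree is the height of
$v^{l-1}\varpi_j-\xi$. This height is smallest exactly for
$\xi=v\varpi_j$, and that contribution is a nonzero multiple of $\theta_l$.
\end{proof}

\section{Determinantial modules}\label{sec:det}

\subsection{The categories}

We consider finite-dimensional graded modules over the symmetric quiver
Hecke algebras $R(\beta)$, $\beta\in Q^+$, with ground field $\CC$ and
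convolution product $\circ$; see \cite{KKKO}. A simple module $M$ is
\emph{real} if $M\circ M$ is simple. For an $R(\beta)$-module $M$, put
\[
\mathbf W(M)=\{\gamma\mid e(\gamma,\beta-\gamma)M\ne0\},\qquad
\mathbf W^*(M)=\{\gamma\mid e(\beta-\gamma,\gamma)M\ne0\}.
\]
The module $M$ belongs to $\sC_w$ if $\mathbf W(M)$ lies in the cone
spanned by $\Delta^+\cap w\Delta^-$. It belongs to $\sC_{w,v}$ if, in
addition, $\mathbf W^*(M)$ lies in the cone spanned by
$\Delta^+\cap v\Delta^+$. The definitions give $\sC_{w_k}\subset\sC_w$ and
$\sC_{w,v}\subset\sC_{w,v^l}$.

We write $K(\sC)$ for the graded Grothendieck ring with scalars extended to
$\KK$, and $[M]_q$ for the class of $M$. At $q^{1/2}=1$, the complexified
Grothendieck ring of all modules is $\CC[N]$, and $[M]_q$ becomes the
function $[M]$ given by
\begin{equation}\label{eq:char}
[M](e_{\nu_n}\cdots e_{\nu_1})=\dim e(\nu_1,\dots,\nu_n)M .
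\end{equation}
The simple modules, taken up to grading shift, give a basis of $\CC[N]$.
For $u'\le u$, the minor $D(u\lambda,u'\lambda)$ is the class of a
self-dual simple module $M(u\lambda,u'\lambda)$, called a
\emph{determinantial module} \cite[Sections~9 and~10]{KKKO}. Let
$\cR_w\subset\CC[N]$ be the span of the $[M]$ with $M\in\sC_w$.

\begin{theorem}[\cite{GLS11,GLS13,KKKO}]\label{thm:KKKO}
One has $K(\sC_w)=\overline\cA_q(\bs(\ow))$, and the $k$th initial variable
is represented by $M(w_k\varpi_{i_k},\varpi_{i_k})$. Every quantum cluster
monomial is a power of $q^{1/2}$ times the class of a real self-dual simple
module. At $q^{1/2}=1$, the quantum seeds specialize to the classical seeds
of the cluster algebra $\cR_w$, and restriction to $N(w)$ is an isomorphism
$\cR_w\simeq\CC[N(w)]$.
\end{theorem}

In particular, ambient cluster variables are homogeneous for the weight,
and each ratio $E_k^+/E_k^-$ has weight zero.

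\begin{theorem}[Kashiwara--Kim--Oh--Park]\label{thm:KKOP}
The following hold for every pair $v\le w$.
\begin{enumerate}
\item The category $\sC_{w,v}$ is stable under convolution, extensions,
subquotients and grading shifts \cite[Proposition~2.16]{KKOP18}.
\item It contains $M(w\varpi_j,v\varpi_j)$ for $j\in I$, and
$M(w_k\varpi_{i_k},\ov_k\varpi_{i_k})$ for $k\in[r]$
\cite[Theorem~4.5 and Proposition~4.8]{KKOP18}.
\item The modules $D_j=M(w\varpi_j,v\varpi_j)$ are graded central in
$\sC_{w,v}$. In particular, there are linear forms $\phi_j$ on the root
lattice such that
\[
[D_j]_q[M]_q=q^{\phi_j(\beta)}[M]_q[D_j]_q
\]
for every $R(\beta)$-module $M$ in $\sC_{w,v}$. Inverting the $D_j$ gives
a category $\widetilde\sC_{w,v}$. The localization functor is exact and
monoidal, preserves simplicity, and identifies $K(\widetilde\sC_{w,v})$
with the Ore localization of $K(\sC_{w,v})$ at the $[D_j]_q$
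\cite[Theorem~4.4]{KKOP23}, \cite{KKOP21}.
\end{enumerate}
\end{theorem}

\subsection{Positivity and invariance}

Part (1) of the next lemma is \cite[Lemma~2.3]{KK}, and its argument goes
back to Hernandez--Leclerc \cite{HL}. Part (4) is from \cite{Bi}.

\begin{lemma}\label{lem:basic}
Let $\bt$ be an ambient seed.
\begin{enumerate}
\item For $M\in\sC_w$, the Laurent expansion of $[M]_q$ in $\bt$ has
coefficients in $\ZZ_{\ge0}[q^{\pm1/2}]$. Hence $[M]$ is positive in $\bt$,
the expansions of $[M]$ and $[M]_q$ involve the same exponents, and a
coefficient $1$ in $[M]$ comes from a power of $q^{1/2}$ in $[M]_q$.
\item A Laurent monomial in $\bt$ that lies in $\cR_w$ is a monomial.
\item For $M\in\sC_{w,v}$, the function $[M]$ is invariant under left
translation by $N(v)$.
\item If $L,L'\in\sC_w$ are simple and $[L][L']=[M]$ for some
$M\in\sC_{w,v}$, then $L'\in\sC_{w,v}$.
\end{enumerate}
\end{lemma}

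\begin{proof}
(1) Clear the denominators by a cluster monomial of $\bt$. Up to powers of
$q^{1/2}$, this expresses the class of a module in terms of classes of
distinct self-dual simple modules. The coefficients are therefore graded
composition multiplicities.

(2) For mutable variables, combine the Laurent phenomenon with the fact
that $E_k^++E_k^-$ is not a unit in the Laurent ring of $\mu_k\bt$; note
that $E_k^+\ne E_k^-$ by \eqref{eq:compat}. Frozen variables do not occur
in the denominators of cluster variables \cite[Proposition~11.2]{FZ03}, and
the cluster variables generate $\cR_w$.

(3) Since $v^{-1}\gamma_l$ is negative, $\gamma_l\notin\mathbf W^*(M)$. By
\eqref{eq:char}, $[M]$ vanishes on
$U(\mathfrak n)_{\gamma_l}U(\mathfrak n)$, so $\partial_l[M]=0$ for all $l$.

(4) The module $L\circ L'$ contains $L\boxtimes L'$, so
$\mathbf W^*(L')\subset\mathbf W^*(L\circ L')$. The latter set is
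$\mathbf W^*(M)$ by \eqref{eq:char}.
\end{proof}

\section{Monoidal categorification}\label{sec:main}

\subsection{Mutations of the initial seed}

Let $\cM_l$ be the set of monomials in the variables $x_h$ with $h\in J$
and $h<p_l$.

\begin{proposition}\label{prop:sweep}
For $0\le l\le m$,
\[
C_k^l\in\cM_l\quad\text{if }k\le p_l,\qquad
C_k^l\in x_k^l\,\cM_l\quad\text{if }k>p_l .
\]
\end{proposition}

\begin{proof}
For $l=0$ this says $C_k^0=x_k^0$. Let $l\ge1$. The statement for $l-1$
gives
\begin{equation}\label{eq:hyp}
C_k^{l-1}\in\cM_l\quad(k<p_l),\qquad
C_k^{l-1}\in x_k^{l-1}\cM_l\quad(k\ge p_l).
\end{equation}
Put $i=j_l$, and let $p_l=k_0<\dots<k_t$ be as in \eqref{eq:sweep}. At all
other positions, neither the minor nor the variable changes from stage
$l-1$ to stage $l$. So we need only consider $P_s:=C^l_{k_s}$. Put
$Q_s=C^{l-1}_{k_s}$, and
\[
P_{-1}=D(w_{p_l-1}\varpi_i,v^l\varpi_i),\qquad
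Q_{-1}=D(w_{p_l-1}\varpi_i,v^{l-1}\varpi_i).
\]
The identity \eqref{eq:FZ} with $u=w_{k_s-1}$ and $u'=v^{l-1}$ reads
\begin{equation}\label{eq:T}
P_sQ_{s-1}=Q_sP_{s-1}+F_s\qquad(0\le s\le t).
\end{equation}
By \eqref{eq:last}, $F_s$ is a product of minors $C_h^{l-1}$ with $h<k_s$
and $i_h\ne i$. For $s\ge0$, the function $P_s$ is the class of a module in
$\sC_{w_{k_s}}\subset\sC_w$, by Theorem~\ref{thm:KKOP}(2).

First take $s=0$. By \eqref{eq:last}, $Q_{-1}$ is $1$ or
$C_h^{l-1}=C_h$ for some $h<p_l$. It is therefore $N(v)$-invariant, by
Theorem~\ref{thm:KKOP}(2) and Lemma~\ref{lem:basic}(3). Hence
$P_{-1}=\partial_lQ_{-1}=0$. Now $P_0=F_0/Q_{-1}$ is a quotient of elements
of $\cM_l$, and Lemma~\ref{lem:basic}(2) gives $P_0\in\cM_l$.

Next let $s\ge1$, and assume the assertion for $P_{s-1}$. We work in the
seed reached after the first $s-1$ mutations in \eqref{eq:sweep}. The next
variable to be mutated is $x=x^{l-1}_{k_{s-1}}$, and $Q_{s-1}=xA$ with
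$A\in\cM_l$. Both terms on the right of \eqref{eq:T} are monomials in this
seed. Apart from factors in $\cM_l$, the first is
$x^{l-1}_{k_s}x^l_{k_{s-1}}$, or just $x^{l-1}_{k_1}$ when $s=1$. Apart
from factors in $\cM_l$, the second involves only colors other than $i$.
Thus neither term contains $x$, and their greatest common divisor lies in
$\cM_l$.

Divide \eqref{eq:T} by $A$. Since $P_s$ is positive in every ambient seed,
Lemma~\ref{lem:key}(2) gives
\[
P_s=x^l_{k_s}\,g,\qquad \{Q_sP_{s-1},F_s\}=\{gAE^+,gAE^-\},
\]
where $g$ is a Laurent monomial and $E^\pm$ are the exchange monomials of
$x$. As $E^+$ and $E^-$ are coprime, $gA$ is the greatest common divisor
just considered. So $g$ is a quotient of elements of $\cM_l$, and
Lemma~\ref{lem:basic}(2), applied to $P_s$, gives $g\in\cM_l$.
\end{proof}

For $k\in J$, let $M_k\in\sC_w$ be the self-dual simple module with
$[M_k]=x_k$.

\begin{theorem}\label{thm:factor}
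For every $k\in[r]$, the module $M(w_k\varpi_{i_k},\ov_k\varpi_{i_k})$ is,
up to a grading shift, a convolution product of modules $M_h$ with $h\in J$
and $h\le k$. If $k\in J$, then $M_k$ occurs exactly once.
\end{theorem}

\begin{proof}
Let $l$ be maximal with $p_l\le k$. Then $C_k=C_k^l$, and $x_k=x_k^l$ if
$k\in J$. By Proposition~\ref{prop:sweep}, $C_k$ is a monomial of the
stated form. The corresponding convolution product is simple by
Theorem~\ref{thm:KKKO}, and simple modules with the same class in $\CC[N]$
differ by a grading shift.
\end{proof}

\begin{theorem}\label{thm:embed}
Every quantum cluster monomial of $\overline\cA_q(\bs(\ov,\ow))$ is a power
of $q^{1/2}$ times the class of a real self-dual simple module in
$\sC_{w,v}$. In particular,
$\overline\cA_q(\bs(\ov,\ow))\subset K(\sC_{w,v})$.
\end{theorem}

\begin{proof}
These monomials are ambient cluster monomials. By Theorems~\ref{thm:KKKO}
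and~\ref{thm:KKOP}(1), it suffices to show that the retained variables of
each Richardson seed come from $\sC_{w,v}$. For $\hs$, apply
Lemma~\ref{lem:basic}(4) to the factorization of $C_k$, using
Theorem~\ref{thm:KKOP}(2). If the claim holds for a Richardson seed and
$k\in\Juf$, then $x_kx_k'=E_k^++E_k^-$ is the class of a module in
$\sC_{w,v}$. The same lemma then applies to $x_k'$.
\end{proof}

\begin{example}
This is a shortened form of an example in \cite{Bi}. In type $A_3$, take
$\ow=(1,2,3,2)$ and $v=s_2$, so that $k_0=2$ and $k_1=4$. Write
$y_1,\dots,y_4$ for the initial variables. Then $P_0=y_1$, and \eqref{eq:T}
for $s=1$ is
\[
P_1\,y_2=y_4y_1+y_1y_3 .
\]
Removing the common factor $y_1$ leaves the exchange relation
$y_2y_2'=y_4+y_3$. Thus $x_4=y_2'$ and $C_4=x_1x_4$, while $z_1=y_4$ is
deleted.
\end{example}

\subsection{Frozen and deleted variables}

By Theorem~\ref{thm:embed} and Lemma~\ref{lem:basic}(3), the retained
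variables are constant on the left $N(v)$-orbits in $N$. Also, any
assignment of nonzero values to the variables of an ambient seed defines a
homomorphism $\cR_w\to\CC$, and hence a point of $N(w)$.

\begin{lemma}\label{lem:frozen}
\leavevmode
\begin{enumerate}
\item The functions $d_j$ and $\zeta_l/z_l$ are monomials in the $x_a$ with
$a\in\Jfr$.
\item If $y$ is a Laurent monomial of weight zero in the retained variables
of a Richardson seed $\bu$, then
$\Lambda_\bu(d_j,y)=\Lambda_\bu(\zeta_l,y)=0$.
\item Every $x_a$ with $a\in\Jfr$ occurs in some $d_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:last} and Proposition~\ref{prop:sweep}, $d_j$ and
$\zeta_l/z_l$ are monomials in the retained variables of $\hs$. These
variables come from $\sC_{w,v}\subset\sC_{w,v^{l-1}}$. So
Theorem~\ref{thm:KKOP}(3), for the pairs $v\le w$ and $v^{l-1}\le w$, gives
(2) for $\bu=\hs$. Take $y=E_a^+/E_a^-$ with $a\in\Juf$. By
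\eqref{eq:compat}, $x_a$ occurs in neither $d_j$ nor $\zeta_l$. This proves
(1). It follows that $d_j$ and $\zeta_l$ are monomials in every Richardson
seed, and the same argument proves (2) in general.

Let $a\in\Jfr$. If $a$ is already frozen in $\hs$, it is the vertex
$(j,n_j)$ for a color $j$ with no selected position, and $x_a=d_j$.
Otherwise $a$ is mutable in $\hs$, and $E_a^+/E_a^-$ involves some $z_l$.
Choose $n\in N(w)$ at which all variables of $\mu_a\hs$ are nonzero and
$E_a^++E_a^-=0$. On the orbit $N(v)n$, the variable $x_a$ vanishes and the
other retained variables are nonzero constants. Hence
$E_a^++E_a^-=x_ax_a'=0$ is a nontrivial relation among the $z_l$ on this
orbit. By (1), the $\zeta_l$ are then algebraically dependent on the orbit.
Lemma~\ref{lem:orbit} forces $d_j(n)=0$ for some $j$, so $x_a$ occurs in
$d_j$.
\end{proof}

Let $\cF$ be the field generated by the retained variables of $\hs$. Every
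$f\in\cR_w$ has a unique expansion
\begin{equation}\label{eq:expand}
f=\sum_{e\in\ZZ^m}f_e\,z^e,\qquad f_e\in\cF,\quad
z^e=z_1^{e_1}\cdots z_m^{e_m}.
\end{equation}
The retained variables of any Richardson seed generate the same field
$\cF$. So \eqref{eq:expand} can be read off from the Laurent expansion of
$f$ in any Richardson seed.

Put $|e|=\sum_le_l\deg\theta_l$. We order the group $\ZZ^m$ totally, by
comparing $|e|$ first and breaking ties lexicographically.

\begin{lemma}\label{lem:support}
If $f\in\cR_w$ and $f_e\ne0$, then $e\ge0$ in this order. If $f$ is
$N(v)$-invariant, then $f=f_0$.
\end{lemma}

\begin{proof}
Choose $n\in N(w)$ at which the variables of $\hs$ and all the nonzero
$f_e$ take nonzero values. Then $d_j(n)\ne0$ for all $j$, so
Lemma~\ref{lem:orbit} provides a point $n_0$. As rational functions of
$g\in N(v)$,
\[
f(gn_0)=\sum_ef_e(n)\,z(gn_0)^e .
\]
By Lemma~\ref{lem:frozen}(1), $z_l(gn_0)$ is a nonzero constant multiple of
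$\zeta_l(gn_0)$. So these functions are algebraically independent, and
their lowest components are $c_l\theta_l$ with $c_l\ne0$. If $f$ is
invariant, the left side is constant, and only $e=0$ can occur.

In general, let $\kappa$ be the least value of $|e|$ with $f_e\ne0$. The
sum $\sum_{|e|=\kappa}f_e(n)c^e\theta^e$ is nonzero, so it is the lowest
component of the polynomial $f(gn_0)$. Its degree $\kappa$ is therefore
nonnegative. If $\kappa=0$, the sum is constant, and its only term is the
one with $e=0$.
\end{proof}

\subsection{Finite ADE type}

In this subsection only, the Cartan matrix is of finite $ADE$ type. A
module $X$ over the preprojective algebra has a cluster character
$\varphi_X\in\CC[N]$, and $\varphi_{X\oplus Y}=\varphi_X\varphi_Y$. We use
the following facts. Our pair $(v,w)$ is written $(v^{-1},w^{-1})$ in
\cite{Lec}, where words are read from the right.

\begin{enumerate}
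\item[(a)] A rigid module $X$ has an open orbit in a component of the
module variety, and $\varphi_X$ is the dual semicanonical basis element of
that component \cite{GLS11}, \cite[Section~4.6]{Lec}. Hence rigid modules
with proportional characters are isomorphic.
\item[(b)] There is a category $\mathcal C_w$ of modules with characters in
$\cR_w$ such that each ambient seed comes from a cluster-tilting object of
$\mathcal C_w$. The variables are the characters of its indecomposable
summands. The monomials $E_a^\pm$ are the characters of the middle terms of
the two exchange sequences \cite{GLS11}.
\item[(c)] Leclerc's category is
$\mathcal C_{v,w}=\mathcal C_w\cap\mathcal C^v$, where $\mathcal C^v$ is
closed under submodules. It has a basic cluster-tilting object $T$ with
$r-m$ indecomposable summands, whose characters are the irreducible factors
of $\prod_{k\in J}C_k$ in $\CC[N]$. Each $d_j$ is the character of a
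projective object of $\mathcal C_{v,w}$
\cite[Section~3, Propositions~4.1 and~4.3, Corollary~4.4]{Lec}.
\end{enumerate}

\emph{Leclerc's seed} is the seed of $T$. Its frozen vertices are the
projective summands. Its matrix records the middle terms of the exchange
sequences in $\mathcal C_{v,w}$, with the same orientation convention as in
(b).

\begin{theorem}\label{thm:leclerc}
In finite $ADE$ type, Leclerc's seed is $\bs(\ov,\ow)$, up to relabeling.
\end{theorem}

\begin{proof}
Let $\widehat T=\bigoplus_aT_a$ be the cluster-tilting object of $\hs$, and
let $X$ be an indecomposable summand of $T$. By Theorem~\ref{thm:factor},
$\prod_{k\in J}C_k$ is a monomial in the retained variables. All its
irreducible factors lie in $\cR_w$, so $\varphi_X$ is a unit in the Laurent
ring of $\hs$. By Lemma~\ref{lem:basic}(2), $\varphi_X$ is a scalar times a
monomial. Being irreducible, it is proportional to a single variable,
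necessarily a retained one. By (a), $X\simeq T_a$ for some $a\in J$.
Counting summands gives $T\simeq\bigoplus_{a\in J}T_a$.

Projective objects of $\mathcal C_{v,w}$ lie in $\add T$. Hence $T_a$ is
projective for $a\in\Jfr$, by (c) and Lemma~\ref{lem:frozen}(3). For
$a\in\Juf$, consider the exchange sequences in $\mathcal C_w$,
\[
0\to T_a\to E\to T_a^*\to0,\qquad 0\to T_a^*\to E'\to T_a\to0 .
\]
Their middle terms lie in $\add(T/T_a)$, so the submodule $T_a^*$ of $E'$
lies in $\mathcal C_{v,w}$. The sequences do not split, so $T_a$ is not
projective there. The maps $T_a\to E$ and $E'\to T_a$ are minimal
approximations by $\add(\widehat T/T_a)$, and hence also by
$\add(T/T_a)$. These are therefore the exchange sequences of $T$, and the
two seeds have the same frozen vertices and the same matrix.
\end{proof}

\subsection{The localized category}

We return to arbitrary symmetric type. For nonzero $f$ as in
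\eqref{eq:expand}, let $\nu(f)$ be the least $e$ with $f_e\ne0$, and call
\[
\ini(f)=f_{\nu(f)}\,z^{\nu(f)}
\]
the \emph{initial form} of $f$. On the field of fractions, $\nu$ extends to
a valuation and $\ini$ to a multiplicative map that preserves weights. The
initial form of a sum is the sum of the initial forms of its terms of least
valuation, provided that the latter sum is nonzero.

Let $y$ be an ambient cluster variable. By Lemma~\ref{lem:basic}(1),
\begin{equation}\label{eq:inpos}
\ini(y)\text{ is positive in every Richardson seed.}
\end{equation}

\begin{proposition}\label{prop:initial}
For every ambient seed $\bt$, with variables $y_j$, there is a Richardson
seed $\bu$ such that the $\ini(y_j)$ form a basis of the group of Laurent
monomials of $\bu$.
\end{proposition}

\begin{proof}
For $\bt=\hs$ take $\bu=\hs$. Suppose that $\bu$ works for $\bt$, and
consider a mutation $y_ky_k'=E^++E^-$ of $\bt$. If $\nu(E^+)\ne\nu(E^-)$,
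then $\ini(y_k')=\ini(E^\pm)/\ini(y_k)$ for one choice of sign, and $\bu$
also works for $\mu_k\bt$. So assume that $\nu(E^+)=\nu(E^-)$. Then
\begin{equation}\label{eq:inex}
\ini(y_k)\ini(y_k')=\ini(E^+)+\ini(E^-).
\end{equation}
In this proof, $x_a$ runs over all variables of $\bu$, including the
deleted ones. Define mutually inverse integer matrices $\sigma$ and $\tau$
by
\[
\ini(y_j)=\prod_ax_a^{\sigma_{aj}},\qquad
x_a=\prod_j\ini(y_j)^{\tau_{ja}} .
\]
We establish three facts about their entries.

\smallskip
\emph{(i) $\sigma_{aj}\ge0$ for $a\in\Juf$.} This follows from
\eqref{eq:inpos} and Lemma~\ref{lem:key}(1).

\smallskip
\emph{(ii) $\tau_{ka}\ge0$ for all $a$.} The $\ini(y_j)$, together with the
matrix of $\bt$, form a seed $\ini(\bt)$. By \eqref{eq:inex}, its mutation
at $k$ produces $\ini(y_k')$. Take the initial form of the positive
expansion of $x_a$ in $\mu_k\bt$. This shows that $x_a=\ini(x_a)$ is
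positive in $\mu_k\ini(\bt)$. Now apply Lemma~\ref{lem:key}(1) to
$\ini(\bt)$.

\smallskip
\emph{(iii) $\tau_{ka}=0$ for $a\notin\Juf$.} The quantum torus of $\bu$ is
a domain, graded by the exponents of the deleted variables. By
Lemma~\ref{lem:basic}(1), the lowest component of the quantum variable
$Y_j$ is the quantum Laurent monomial corresponding to $\ini(y_j)$, up to a
power of $q^{1/2}$. Taking lowest components in the commutation relations
of the $Y_j$ gives
\[
\Lambda_\bu(\ini(y_i),\ini(y_j))=\Lambda_\bt(y_i,y_j).
\]
Put $y=\ini(E^+/E^-)$. Then \eqref{eq:compat} gives
$\Lambda_\bu(x_a,y)=2\tau_{ka}$. The Laurent monomial $y$ has weight zero,
and it involves only retained variables because $\nu(y)=0$. By
Lemma~\ref{lem:frozen},
\[
\prod_jd_j\prod_l\zeta_l=\prod_{a\notin\Juf}x_a^{c_a}
\quad\text{with all }c_a>0,
\qquad\text{and}\qquad
\sum_{a\notin\Juf}c_a\tau_{ka}=0 .
\]
Together with (ii), this proves (iii).

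\smallskip
We now have $\sum_{a\in\Juf}\tau_{ka}\sigma_{aj}=\delta_{kj}$ for all $j$,
and all entries in these sums are nonnegative. The case $j=k$ gives a
vertex $a\in\Juf$ with $\tau_{ka}=\sigma_{ak}=1$. The other cases then give
$\sigma_{aj}=0$ for $j\ne k$. So $x_a$ has exponent $1$ in $\ini(y_k)$, and
the $\ini(y_j)$ with $j\ne k$ form a basis of the Laurent monomials that do
not involve $x_a$. By \eqref{eq:inex}, \eqref{eq:inpos} and
Lemma~\ref{lem:key}(2), $\ini(y_k')$ is $x_a'$ times such a Laurent
monomial. Hence $\mu_a\bu$ works for $\mu_k\bt$.
\end{proof}

\begin{theorem}\label{thm:cat}
For every $v\le w$ in symmetric Kac--Moody type,
\[
K(\widetilde\sC_{w,v})=\cA_q(\bs(\ov,\ow)),
\]
and $\widetilde\sC_{w,v}$ is a monoidal categorification of this algebra.
\end{theorem}

\begin{proof}
Write $\cA_q=\cA_q(\bs(\ov,\ow))$. Let $Z_1,\dots,Z_m$ be the deleted
quantum variables, and let $\cF_q$ be the skew field generated by the
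retained ones. As in \eqref{eq:expand}, every $f\in K(\sC_w)$ is uniquely a
sum $\sum_ef_eZ^e$ with $f_e\in\cF_q$, and this sum can be computed in the
quantum torus of any Richardson seed. Put $\pi(f)=f_0$.

Apply Lemma~\ref{lem:support} to the classes of simple modules, and lift
the result by Lemma~\ref{lem:basic}(1). Only exponents $e\ge0$ occur, so
$\pi\colon K(\sC_w)\to\cF_q$ is a homomorphism of $\KK$-algebras. By
Lemma~\ref{lem:basic}(3), it is the identity on $K(\sC_{w,v})$.

Let $Y$ be an ambient quantum cluster variable, with specialization $y$. If
$\nu(y)>0$, then $\pi(Y)=0$. If $\nu(y)=0$, then
Proposition~\ref{prop:initial} shows that $\ini(y)$ is a Laurent monomial
in the retained variables of a Richardson seed. Its exponents on $\Juf$ are
nonnegative, by \eqref{eq:inpos} and Lemma~\ref{lem:key}(1). By
Lemma~\ref{lem:basic}(1), $\pi(Y)$ is a power of $q^{1/2}$ times the
corresponding quantum Laurent monomial. In both cases $\pi(Y)\in\cA_q$. The
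elements $Y$ generate $K(\sC_w)$, so with Theorem~\ref{thm:embed} we obtain
\[
\overline\cA_q(\bs(\ov,\ow))\subset K(\sC_{w,v})
\subset\pi\bigl(K(\sC_w)\bigr)\subset\cA_q .
\]

By Lemma~\ref{lem:frozen}, each $D_j$ is a convolution product of frozen
modules up to a grading shift, and every frozen module occurs in some
$D_j$. Inverting the $D_j$ is therefore the same as inverting the frozen
modules. The displayed inclusions and Theorem~\ref{thm:KKOP}(3) now give
$K(\widetilde\sC_{w,v})=\cA_q$. Finally, the real simple modules of
Theorem~\ref{thm:embed} remain real and simple after localization, and
after tensoring with inverses of frozen modules. So every cluster monomial
of $\cA_q$ is represented by a real simple object.
\end{proof}

\begin{thebibliography}{CGGLSS25}

\bibitem[BY25]{BY}
H.~Bao and J.~Y.~Ye,
\emph{Upper cluster structure on Kac--Moody Richardson varieties},
arXiv:2506.10382, 2025.

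\bibitem[BZ05]{BZ}
A.~Berenstein and A.~Zelevinsky,
\emph{Quantum cluster algebras},
Adv. Math. 195 (2005), 405--455.

\bibitem[Bi26a]{Bi}
Y.~Bi,
\emph{Monoidal categories associated with Kac--Moody open Richardson
varieties in symmetric type},
arXiv:2606.05184, 2026.

\bibitem[Bi26b]{Bi2}
Y.~Bi,
\emph{Lusztig parameters and factorizations of determinantial modules},
arXiv:2610.12531, 2026.

\bibitem[Bi26c]{Bi3}
Y.~Bi,
\emph{Prime factor multiplicities in determinantial modules},
arXiv:2612.00867, 2026.

\bibitem[CL20]{CL}
P.~Cao and F.~Li,
\emph{The enough $g$-pairs property and denominator vectors of cluster
algebras},
Math. Ann. 377 (2020), 1547--1572.

\bibitem[CGGLSS25]{CGGLSS}
R.~Casals, E.~Gorsky, M.~Gorsky, I.~Le, L.~Shen and J.~Simental,
\emph{Cluster structures on braid varieties},
J. Amer. Math. Soc. 38 (2025), 369--479.

\bibitem[FZ99]{FZ99}
S.~Fomin and A.~Zelevinsky,
\emph{Double Bruhat cells and total positivity},
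J. Amer. Math. Soc. 12 (1999), 335--380.

\bibitem[FZ03]{FZ03}
S.~Fomin and A.~Zelevinsky,
\emph{Cluster algebras II: Finite type classification},
Invent. Math. 154 (2003), 63--121.

\bibitem[GLSB26]{GLSB}
P.~Galashin, T.~Lam and M.~Sherman-Bennett,
\emph{Braid variety cluster structures, II: General type},
Invent. Math. 243 (2026), 1079--1127.

\bibitem[GLS11]{GLS11}
C.~Gei{\ss}, B.~Leclerc and J.~Schr\"oer,
\emph{Kac--Moody groups and cluster algebras},
Adv. Math. 228 (2011), 329--433.

\bibitem[GLS13]{GLS13}
C.~Gei{\ss}, B.~Leclerc and J.~Schr\"oer,
\emph{Cluster structures on quantum coordinate rings},
Selecta Math. (N.S.) 19 (2013), 337--397.

\bibitem[HL10]{HL}
D.~Hernandez and B.~Leclerc,
\emph{Cluster algebras and quantum affine algebras},
Duke Math. J. 154 (2010), 265--341.

\bibitem[KKKO18]{KKKO}
S.-J.~Kang, M.~Kashiwara, M.~Kim and S.-j.~Oh,
\emph{Monoidal categorification of cluster algebras},
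J. Amer. Math. Soc. 31 (2018), 349--426.

\bibitem[KK19]{KK}
M.~Kashiwara and M.~Kim,
\emph{Laurent phenomenon and simple modules of quiver Hecke algebras},
Compos. Math. 155 (2019), 2263--2295.

\bibitem[KKOP18]{KKOP18}
M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park,
\emph{Monoidal categories associated with strata of flag manifolds},
Adv. Math. 328 (2018), 959--1009.

\bibitem[KKOP21]{KKOP21}
M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park,
\emph{Localizations for quiver Hecke algebras},
Pure Appl. Math. Q. 17 (2021), 1465--1548.

\bibitem[KKOP23]{KKOP23}
M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park,
\emph{Localizations for quiver Hecke algebras II},
Proc. Lond. Math. Soc. 127 (2023), 1134--1184.

\bibitem[KKOP26]{KKOP26}
M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park,
\emph{Monoidal seeds of the categories $\mathscr C_{w,v}$ over quiver Hecke
algebras},
arXiv:2608.15020, 2026.

\bibitem[KL79]{KL}
D.~Kazhdan and G.~Lusztig,
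\emph{Representations of Coxeter groups and Hecke algebras},
Invent. Math. 53 (1979), 165--184.

\bibitem[Kum02]{Kum}
S.~Kumar,
\emph{Kac--Moody groups, their flag varieties and representation theory},
Progr. Math. 204, Birkh\"auser, Boston, 2002.

\bibitem[Lec16]{Lec}
B.~Leclerc,
\emph{Cluster structures on strata of flag varieties},
Adv. Math. 300 (2016), 190--228.

\bibitem[Men22]{Men}
\'E.~M\'enard,
\emph{Cluster algebras associated with open Richardson varieties: an
algorithm to compute initial seeds},
arXiv:2201.10292, 2022.

\bibitem[Qin24]{Qin}
F.~Qin,
\emph{Analogs of the dual canonical bases for cluster algebras from Lie
theory},
arXiv:2407.02480, 2024.

\end{thebibliography}

\end{document}
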